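\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{I_{\mathrm{ind}}}
\newcommand{\Isl}{I_{\mathrm{sl}}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Shuffling channels and distributed quantum compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce channels in which each of several separated parties adds a little noise to its
share of a source and then permutes blocks of it at random, using private randomness only.
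We prove that these channels erase any sufficiently weak correlation with a reference system,
in trace norm and at a small rate. It follows that a nearly pure source, however entangled,
can be compressed by separated senders to nearly zero rate, without shared entanglement or
shared randomness. This disproves the conjecture of Horodecki, Oppenheim and Winter that
quantum mutual independence vanishes on all states of full rank. We also obtain a regularized
formula for mutual independence when a sublinear leakage is tolerated. Finally, we prove the
second conjecture of these authors, that the logarithmic negativity cannot be locked over a
product state.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theorem of Slepian and Wolf \cite{SW73} says that separated encoders can compress a
classical source at the same total rate as a single encoder. Its quantum counterpart is one of
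the oldest unsolved coding problems of quantum information theory. Alice and Bob hold many
copies of a state $\rho_{AB}$. They cannot communicate with each other, and each sends qubits
to a decoder, who must recover the source together with its entanglement with a purifying
reference $R$. The difficulty is that whatever the two senders leave behind must be
\emph{jointly} independent of $R$, although neither of them can see the joint state.

Ahn, Doherty, Hayden and Winter \cite{ADHW06} first studied distributed compression, for
ensembles of product states and of Bell states. For the formulation above, Abeyesinghe, Devetak,
Hayden and Winter \cite{ADHW09} showed by random coding that the sum rate
\begin{equation}\label{eq:J}
\tfrac12 J(A:B)=\tfrac12\big(H(A)+H(B)+H(AB)\big)
\end{equation}
is achievable, and that it is optimal for separable states. Avis, Hayden and Savov
\cite{AHS08} extended this to many senders. For entangled states the rate \eqref{eq:J} can be
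far from optimal, since a pure source needs no communication at all.

Horodecki, Oppenheim and Winter \cite{HOW09} identified the possible saving. They defined the
\emph{mutual independence} $\Ind(\rho)$, which measures how much correlation Alice and Bob can
retain while decoupling from $R$ by local operations. They proved that the optimal sum rate is
$\frac12J(A:B)-\Ind(\rho)$ when each sender shares free entanglement with the decoder. They
then conjectured that $\Ind$ is positive only when an exact algebraic condition holds on the
support of $\rho$, a condition which no state of full rank satisfies. This would make
\eqref{eq:J} optimal for almost every source. In particular, an arbitrarily small amount of
depolarizing noise on a Bell pair would raise the optimal sum rate from $0$ to about $1$.
Such a jump would resemble the discontinuity of the G\'acs--K\"orner common information
\cite{GK73,Wi75}. To our knowledge the conjecture has remained open since 2009.

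We show that the jump does not occur. Our main result, Theorem \ref{thm:main}, concerns any
state $\omega_{A_1\cdots A_mR}$ at trace norm distance $\delta$ from
$\omega_{A_1\cdots A_m}\otimes\omega_R$. It provides local channels on $n$ copies which
decouple the $m$ parties from $R$, with an error tending to zero, and whose Kraus ranks grow at
a rate of at most $C\delta^c$. The constants $C,c>0$ depend only on the dimensions of the $A_j$.
Table \ref{tab:results} compares the consequences with the expectations in \cite{HOW09}.

\begin{table}[ht]
\caption{Overview of the results.}\label{tab:results}
\begin{center}\small
\begin{tabular}{l|l|l}
\textbf{Question} & \textbf{Expected in \cite{HOW09}} & \textbf{Proved here}\\ \hline
$\Ind$ on states of full rank & zero (Conjecture 4) & positive on an open set [sec.~\ref{sec:appl}]\\ \hline
$\Ind$ at pure entangled states & discontinuous & continuous [sec.~\ref{sec:appl}]\\ \hline
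Sum rate near a pure state & generically $\frac12J(A:B)$ & tends to $0$ [sec.~\ref{sec:appl}]\\ \hline
$\Ind$ with sublinear leakage & --- & regularized formula [sec.~\ref{sec:weak}]\\ \hline
Locking of negativity & impossible (Conjecture 5) & impossible [sec.~\ref{sec:neg}]\\
\end{tabular}
\end{center}
\end{table}

The proof of the main theorem has three ingredients.
\begin{itemize}
\item The parties cut their strings into blocks of logarithmic length and shuffle the blocks
\emph{independently}. Independent shuffles hide at least as much as a common shuffle, so no
shared key is needed.
\item A shuffle does not hide the empirical statistics of the blocks, which remain correlated
with $R$. We mask these statistics by altering a random number of additional blocks, where this
number fluctuates much more than the statistics do.
\item The parties cannot prepare correlated blocks themselves. The masking blocks must
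therefore come from the source, and they are correlated with $R$ in turn. We hide each group of
masking blocks behind a smaller one. The smallest group is hidden among the original blocks, by
an entropy argument which works even though those blocks are not yet decoupled.
\end{itemize}

Several of our tools have precedents. Hiding one system among many copies of its marginal is
the convex split method of Anshu, Devabathini and Jain \cite{ADJ17}. Shuffling is a standard
source of privacy in classical cryptography \cite{IKOS06}, and the binomial estimate in Lemma
\ref{lem:pool} is of the kind used for amplification by shuffling \cite{BBGN19,FMT21}. The
telescoping identity in Lemma \ref{lem:mask} is the one behind the coherent state exchange of
Leung, Toner and Watrous \cite{LTW13}. That long correlated records stay correlated after a
shuffle is familiar from database alignment \cite{CMK18}. We stress that we do not determine
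$\Ind$ or the rate region for a general source, and that we have not optimized the exponent $c$.

Section \ref{sec:prelim} recalls the two coding problems. Section \ref{sec:shuffle} defines the
shuffling channels and a calculus for them, and section \ref{sec:decoupling} proves the main
theorem. Section \ref{sec:appl} gives the applications to compression and mutual independence.
Section \ref{sec:weak} treats sublinear leakage, and section \ref{sec:neg}, which is independent
of the others, treats the logarithmic negativity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Channels and entropy estimates}

All systems are finite dimensional and logarithms are in base $2$. We write $|X|$ for the
dimension of $X$, $H$ for the von Neumann entropy, $I$ for the mutual information, $D(\cdot\|\cdot)$
for the relative entropy and $h$ for the binary entropy. The \emph{Kraus rank} $\kappa(\Phi)$ of a
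channel is the smallest dimension of the environment in a Stinespring dilation. By subadditivity
and the Araki--Lieb inequality, a channel changes the entropy of a state by at most
$\log\kappa(\Phi)$. Hence for a state $\rho$ on $AB$,
\begin{equation}\label{eq:MIloss}
I(A:B)_{(\Phi_1\otimes\Phi_2)(\rho)}\ge I(A:B)_\rho-2\log\kappa(\Phi_1)-2\log\kappa(\Phi_2).
\end{equation}

We use three standard facts about the mutual information \cite{Wi17}. If
$\|\rho_{XY}-\rho_X\otimes\rho_Y\|_1=\theta$, then
\begin{equation}\label{eq:AFW}
\theta^2/2\le I(X:Y)\le\sqrt{2\theta}\,(\log|X|+1).
\end{equation}
The first bound follows from Pinsker's inequality. The second follows from the
Alicki--Fannes--Winter bound $I(X:Y)\le\theta\log|X|+(1+\frac\theta2)h(\frac{\theta}{2+\theta})$ of
\cite{Wi16}, together with $\theta\le2$ and $h(x)\le2\sqrt{x(1-x)}$. Finally, if the marginal on
$X_1\cdots X_n$ is a product state, then
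\begin{equation}\label{eq:super}
\sum_{i=1}^nI(X_i:Y)\le\sum_{i=1}^nI(X_i:YX_1\cdots X_{i-1})=I(X_1\cdots X_n:Y).
\end{equation}

\subsection{Distributed compression and mutual independence}

\begin{defn}
Let $\rho$ be a state on $A_1\cdots A_m$ with purification $\psi$ on $A_1\cdots A_mR$.
\begin{enumerate}
\item A rate tuple $(r_1,\dots,r_m)$ is \emph{achievable} if there are encoding channels
$\mathcal E_j:A_j^n\to U_j$ and decoding channels $\mathcal D:U_1\cdots U_m\to A_1^n\cdots A_m^n$ with
$\limsup_n\frac1n\log|U_j|\le r_j$ and
\[
\big\|\big(\mathcal D\circ(\mathcal E_1\otimes\cdots\otimes\mathcal E_m)\otimes\id\big)(\psi^{\otimes n})
-\psi^{\otimes n}\big\|_1\to0 .
\]
\item Let $m=2$ and write $A,B$ for the two systems. The \emph{mutual independence} $\Ind(\rho)$ is
the supremum of $\liminf_n\frac1{2n}I(\alpha:\beta)_\Omega$ over sequences of channels
$A^n\to\alpha$ and $B^n\to\beta$ whose joint output $\Omega_{\alpha\beta R^n}$ satisfies
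\[
\|\Omega_{\alpha\beta R^n}-\Omega_{\alpha\beta}\otimes\Omega_{R^n}\|_1\to0 .
\]
As in \cite{HOW09}, $\log|\alpha|$ and $\log|\beta|$ are required to be $O(n)$.
\end{enumerate}
\end{defn}

No entanglement or randomness is shared between any of the parties in this definition. Data
processing gives $\Ind(\rho)\le\frac12I(A:B)_\rho$. The two notions are linked by the usual
decoupling argument.

\begin{prop}\label{prop:uhlmann}
Let $\Phi_j$ be a channel on $A_j^n$ and let
$\Omega=(\Phi_1\otimes\cdots\otimes\Phi_m\otimes\id)(\psi^{\otimes n})$. Suppose that $\Omega$ is
within $\theta$, in trace norm, of the product of its marginals on $A_1^n\cdots A_m^n$ and on $R^n$.
Then there is a code with $|U_j|=\kappa(\Phi_j)$ and error at most $2\sqrt\theta$.
\end{prop}

\begin{proof}
Sender $j$ applies a minimal Stinespring isometry of $\Phi_j$ and sends its environment $U_j$.
The decoder now holds a purifying system for $\Omega$. The product state has a purification of the
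form $\chi\otimes\psi^{\otimes n}$. By Uhlmann's theorem, an isometry on $U_1\cdots U_m$ brings the
global state within $2\sqrt\theta$ of it. The decoder applies this isometry and discards its part
of $\chi$.
\end{proof}

\section{Shuffling channels}\label{sec:shuffle}

\subsection{The symmetric product}

A \emph{site} is one copy of $A=A_1\cdots A_m$, and a \emph{block} consists of $k$ sites. On $N$
blocks, let $\Sh^{(j)}$ be the channel which permutes the $N$ shares of party $j$ by a uniformly
random permutation. Let $\Sh$ be the channel which applies the \emph{same} uniformly random
permutation for all parties. The channel $\Sh$ is not local, but translation invariance of the
uniform measure on the symmetric group gives
\begin{equation}\label{eq:factor}
\Sh^{(1)}\otimes\cdots\otimes\Sh^{(m)}=(\Sh^{(1)}\otimes\cdots\otimes\Sh^{(m)})\circ\Sh .
\end{equation}
It is therefore enough to prove decoupling with $\Sh$ in place of the independent shuffles.

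Let $X$ and $Y$ be operators, each acting on some blocks and possibly on some reference systems.
We put
\[
X*Y=(\Sh\otimes\id)(X\otimes Y),
\]
where $\Sh$ acts on all the blocks of $X$ and $Y$. Reference systems keep their labels and are never
permuted. This product is bilinear, associative and commutative, and
$\|X*Y\|_1\le\|X\|_1\|Y\|_1$. In a power $X^{*N}$, every factor has its own reference system.

\begin{lem}\label{lem:chain}
Let $\xi$ be a state on one block and a reference $T$, and let $\tau$ be its marginal on the block.
Let $f(L)$ be the mutual information between $T$ and the $L$ blocks in the state
$\xi*\tau^{*(L-1)}$. If $E$ denotes the $N$ blocks in the state $\xi^{*N}$, then
\[
I(T_1\cdots T_N:E)\le\sum_{L=1}^Nf(L).
\]
\end{lem}

\begin{proof}
The marginal on $ET_1\cdots T_i$ is $\xi^{*(i-1)}*(\xi*\tau^{*(N-i)})$. It arises from
$\xi*\tau^{*(N-i)}$ by a channel which does not touch $T_i$. Hence
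$I(T_i:ET_1\cdots T_{i-1})\le f(N-i+1)$, and we sum over $i$ using the equality in \eqref{eq:super}.
\end{proof}

\subsection{Patterns}\label{subsec:patterns}

Put $d_j=|A_j|$ and $d=d_1\cdots d_m$. For each $j$, fix pure states
$\gamma_{j,1},\dots,\gamma_{j,d_j^2}$ which form a basis of the Hermitian operators on $A_j$. The
products $\gamma_a=\gamma_{1,a_1}\otimes\cdots\otimes\gamma_{m,a_m}$ form a basis of the Hermitian
operators on $A$. Let $(\gamma^a)$ be the dual basis for the trace pairing, and put
$c_0=2\max_a\|\gamma^a\|$.

Fix $0<\eps\le1/100$, and define channels on $A_j$ by
\[
\Lambda_{j,i}(X)=\Tr(X)\gamma_{j,i}\quad(1\le i\le d_j^2),\qquad
\Lambda_{j,0}=(1-\eps)\id+\frac{\eps}{d_j^2}\sum_{i\ge1}\Lambda_{j,i}.
\]
A \emph{pattern} is a tuple $z=(z_1,\dots,z_m)$ with $z_j\in\{0,1,\dots,d_j^2\}^k$. It defines a
product channel $\Lambda_z$ on a block, in which party $j$ applies $\Lambda_{j,z_j(t)}$ at site $t$.
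Note that the zero pattern adds noise of strength $\eps$ at every site. We write $\cZ_u$ for the set
of patterns in which every $z_j$ has at most $u$ nonzero entries.

Put $w=\lceil\eps k\rceil$. Since $\sum_{t\le u}\binom kt\le(ek/u)^u$, there is a constant $c_1\ge1$,
depending only on $d_1,\dots,d_m$, such that
\[
K:=\eps^{-c_1\eps k}
\]
satisfies, for all large $k$,
\begin{equation}\label{eq:K}
4m|\cZ_{11w}|\le K,\qquad (d^2/\eps)^{11mw}\le K,\qquad\sum_{t\le w}\binom kt(c_0d^2)^t\le K .
\end{equation}
The map $\Lambda_{j,0}-(\eps/d^2)\Lambda_{j,i}$ is completely positive for $i\ge1$. The second bound in
\eqref{eq:K} therefore shows that
\begin{equation}\label{eq:minor}
\Lambda_0-K^{-1}\Lambda_z\ \text{ is completely positive for every } z\in\cZ_{11w}.
\end{equation}

Now let $\omega$ be a state on $AR$ with $\|\omega-\omega_A\otimes\omega_R\|_1\le\delta\le\eps$. We use
the following notation for a single block:
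\[
\sigma=\omega_R^{\otimes k},\qquad\tau_z=\Lambda_z(\omega_A^{\otimes k}),\qquad
\omega_z=(\Lambda_z\otimes\id)(\omega^{\otimes k}),\qquad\bar\omega_z=\tau_z\otimes\sigma .
\]
Thus $\bar\omega_z$ is the decoupled version of $\omega_z$. The next lemma expresses their
difference through states which the parties can produce by changing the pattern.

\begin{lem}\label{lem:expand}
Put $\eta=(e\delta/\eps)^{\eps k}$. For $y\in\cZ_u$ we can write $\omega_y-\bar\omega_y=V+W$, where
$\|W\|_1\le\eta$ and
\[
V=\sum_l(\tau_{z_l}-\tau_0)\otimes\sigma^{1/2}G_l\sigma^{1/2}.
\]
Here $z_l\in\cZ_{u+w}$, the $G_l$ are Hermitian, $\Tr(\sigma G_l)=0$ and $\sum_l\|G_l\|\le K$.
\end{lem}

\begin{proof}
Both $\omega_y$ and $\bar\omega_y$ are tensor products over the sites. Let $\omega^{(t)}$ and
$\bar\omega^{(t)}$ be their factors at site $t$, and put $\Delta_t=\omega^{(t)}-\bar\omega^{(t)}$. Then
$\|\Delta_t\|_1\le\delta$, and both partial traces of $\Delta_t$ vanish. We have
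\[
\omega_y-\bar\omega_y=\sum_{\emptyset\ne T\subseteq\{1,\dots,k\}}\
\bigotimes_{t\in T}\Delta_t\otimes\bigotimes_{t\notin T}\bar\omega^{(t)} .
\]
Let $V$ be the sum of the terms with $|T|\le w$, and let $W$ be the rest. Then
\[
\|W\|_1\le\sum_{i>w}\binom ki\delta^i\le(\delta/\eps)^{\eps k}(1+\eps)^k\le\eta .
\]

Write $\Delta_t=\sum_a\gamma_a\otimes C_{t,a}$, with $C_{t,a}=\Tr_A[(\gamma^a\otimes1)\Delta_t]$. Since
$\omega^{(t)}$ and $\bar\omega^{(t)}$ are positive with marginal $\omega_R$, we have
$-c_0\omega_R\le C_{t,a}\le c_0\omega_R$. So $C_{t,a}=\omega_R^{1/2}G_{t,a}\omega_R^{1/2}$ with $G_{t,a}$
Hermitian and $\|G_{t,a}\|\le c_0$. The vanishing of the partial traces of $\Delta_t$ gives
$\Tr(\omega_RG_{t,a})=0$ and $\sum_aC_{t,a}=0$.

Substituting, we obtain $V=\sum_l\tau_{z_l}\otimes\sigma^{1/2}G_l\sigma^{1/2}$. The index is
$l=(T,(a_t)_{t\in T})$, the operator $G_l$ is $\bigotimes_{t\in T}G_{t,a_t}$ tensored with the identity,
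and $z_l$ is the pattern $y$ overwritten by $a_t$ at each site $t\in T$. The bound on
$\sum_l\|G_l\|$ is the third inequality in \eqref{eq:K}. Finally,
$\sum_l\sigma^{1/2}G_l\sigma^{1/2}=0$, so we may subtract $\tau_0$ from every $\tau_{z_l}$.
\end{proof}

\subsection{Definition of the channels}\label{subsec:channels}

Given a large number $n$ of sites, let $k$ be the largest integer with $2kK^{600}\le n$, and put
$N=\lfloor n/k\rfloor$. Then $k\to\infty$ with $n$, and for large $n$,
\begin{equation}\label{eq:N}
K^{600}\le N\le K^{601}.
\end{equation}
We form $N$ blocks. The fewer than $k$ remaining sites are replaced by a fixed product state
$\gamma_a$. This decouples them exactly, so we omit them from the notation.

For a pattern $z$ put $z^{(j)}=(z_1,\dots,z_j,0,\dots,0)$, so that $z^{(0)}=0$ and $z^{(m)}=z$.

\begin{defn}
A \emph{mask} of level $u$ and size $M$ contains one \emph{slot} of $M-1$ blocks for each pair
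$(z,j)\in\cZ_u\times\{1,\dots,m\}$. For the slot $(z,j)$, party $j$ draws $L$ uniformly from
$\{0,\dots,M-1\}$, independently of all other choices. The first $L$ blocks of the slot receive the
pattern $z^{(j)}$, and the others receive the pattern $z^{(j-1)}$.
\end{defn}

The patterns $z^{(j)}$ and $z^{(j-1)}$ differ only in the share of party $j$. So no other party needs
to know $L$.

Put $M_s=\lceil N^{(4/5)^s}\rceil$ for $0\le s\le9$. We divide the $N$ blocks into ten groups.
\begin{itemize}
\item For $1\le s\le9$, \emph{group $s$} consists of two independent masks of level $sw$ and size $M_s$.
By \eqref{eq:K} and \eqref{eq:N}, these nine groups contain at most $9KN^{4/5}=o(N)$ blocks in total.
\item \emph{Group $0$} consists of all the other blocks. They receive the zero pattern. For the
analysis we split this group into two parts of at least $N/4$ blocks each.
\end{itemize}

\begin{defn}
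The \emph{shuffling channel} $\Psi_j$ of party $j$ applies that party's share of the above patterns,
and then applies $\Sh^{(j)}$ to all $N$ blocks.
\end{defn}

The channels $\Psi_1,\dots,\Psi_m$ use independent randomness, so their joint action is
$\Psi_1\otimes\cdots\otimes\Psi_m$. They depend on $\eps$, $n$ and the dimensions, but not on $\omega$.

\section{Decoupling by shuffling channels}\label{sec:decoupling}

We keep the notation of section \ref{sec:shuffle} and assume from now on that
\begin{equation}\label{eq:delta}
\delta\le\eps^{c_2},\qquad c_2=1803c_1+2 .
\end{equation}
Then $e\delta/\eps\le\eps^{1803c_1}$, so \eqref{eq:N} gives
\begin{equation}\label{eq:eta}
\eta\le K^{-1803}\le N^{-3}.
\end{equation}

\subsection{Absorbing states}

\begin{defn}
Let $a>0$. A state $P$ on some blocks and reference systems is \emph{$(a,u)$-absorbing} if
$\|(\tau_z-\tau_0)*P\|_1\le a$ for every $z\in\cZ_u$.
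\end{defn}

An absorbing state hides the pattern of one additional block. Replacing blocks one at a time, we
could use it to decouple about $1/a$ blocks. We need to decouple many more than that, and the next
lemma does so by using the cancellation between different reference systems.

\begin{lem}\label{lem:hybrid}
Let $P_1$ and $P_2$ be $(a,u+w)$-absorbing, and let $y\in\cZ_u$. For every $M\ge1$,
\[
\big\|(\omega_y^{*M}-\bar\omega_y^{*M})*P_1*P_2\big\|_1\le4M(Ka)^{4/3}+4(Ka)^{2/3}+4M^2\eta .
\]
\end{lem}

\begin{proof}
Put $b=Ka$. We may assume $b\le1$. Write $\Delta=\omega_y-\bar\omega_y=V+W$ as in Lemma
\ref{lem:expand}. Since $\|\sigma^{1/2}G\sigma^{1/2}\|_1\le\|G\|$, we have $\|V*P_i\|_1\le b$ for
$i=1,2$.

We first treat $\nu$ blocks, where $\nu\le\nu_0:=\lceil b^{-2/3}\rceil$. Telescoping twice gives
\begin{align*}
\omega_y^{\otimes\nu}-\bar\omega_y^{\otimes\nu}
&=\sum_i\bar\omega_y^{\otimes(i-1)}\otimes\Delta\otimes\bar\omega_y^{\otimes(\nu-i)}\\
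&\quad+\sum_{i<i'}\omega_y^{\otimes(i-1)}\otimes\Delta\otimes\bar\omega_y^{\otimes(i'-i-1)}
\otimes\Delta\otimes\bar\omega_y^{\otimes(\nu-i')} .
\end{align*}
We take the symmetric product with $P_1*P_2$ and estimate the two sums.

In the first sum, the terms containing $W$ contribute at most $\nu\eta$. The terms containing $V$ add
up to
\[
\sum_l\Big((\tau_{z_l}-\tau_0)*\tau_y^{*(\nu-1)}*P_1*P_2\Big)\otimes
\Big((\sigma^{\otimes\nu})^{1/2}\,\widehat G_l\,(\sigma^{\otimes\nu})^{1/2}\Big).
\]
Here $\widehat G_l=\sum_iG_l^{(i)}$, and $G_l^{(i)}$ is $G_l$ acting on the reference of the $i$-th block.
The first factor does not depend on $i$ because the blocks have been symmetrized, and its trace
norm is at most $a$. By the Cauchy--Schwarz inequality and $\Tr(\sigma G_l)=0$, the trace norm of the
second factor is at most
\[
\big(\Tr\sigma^{\otimes\nu}\widehat G_l^{\,2}\big)^{1/2}=\big(\nu\Tr\sigma G_l^2\big)^{1/2}\le\sqrt\nu\,\|G_l\| .
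\]
So the first sum contributes at most $\sqrt\nu\,b+\nu\eta$.

In the second sum we write $\Delta\otimes\Delta=V\otimes V+W\otimes\Delta+V\otimes W$. We have
$\|\Delta\|_1\le2$ and $\|V\|_1\le3$. Pairing one factor $V$ with $P_1$ and the other with $P_2$, we see that
each term contributes at most $b^2+5\eta$. Since $\nu\le2b^{-2/3}$, we conclude that
\[
\big\|(\omega_y^{*\nu}-\bar\omega_y^{*\nu})*P_1*P_2\big\|_1
\le\sqrt\nu\,b+\nu\eta+\tfrac12\nu^2(b^2+5\eta)\le4b^{2/3}+4\nu^2\eta .
\]

Now divide the $M$ blocks into at most $Mb^{2/3}+1$ portions of at most $\nu_0$ blocks each. Replace
$\omega_y$ by $\bar\omega_y$ in one portion at a time. At each step the other portions are states, so
they do not increase the trace norm. Adding the errors gives the claim.
\end{proof}

\subsection{Two sources of absorbing states}

The first source is a mask whose blocks have already been decoupled.

\begin{lem}\label{lem:mask}
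Consider a mask of level $u$ and size $M$ in which every $\omega_y$ is replaced by $\bar\omega_y$. Its
symmetrized state, averaged over the random numbers $L$, is $(2m/M,u)$-absorbing.
\end{lem}

\begin{proof}
Apart from a tensor factor on the reference systems, this state is the symmetric product over
all slots $(z,j)$ of the states
\[
\mu_{z,j}=\frac1M\sum_{L=0}^{M-1}\tau_{z^{(j)}}^{*L}*\tau_{z^{(j-1)}}^{*(M-1-L)} .
\]
Since the symmetric product is commutative,
\[
(\tau_{z^{(j)}}-\tau_{z^{(j-1)}})*\mu_{z,j}=\frac1M\big(\tau_{z^{(j)}}^{*M}-\tau_{z^{(j-1)}}^{*M}\big),
\]
which has trace norm at most $2/M$. It remains to use
$\tau_z-\tau_0=\sum_{j=1}^m(\tau_{z^{(j)}}-\tau_{z^{(j-1)}})$.
\end{proof}

The second source is much weaker, but it consists of blocks which are still correlated with their
references. This is what allows the argument to start.

\begin{lem}\label{lem:pool}
Let $n$ be large and $N/4\le N'<N$. Then $P=\omega_0^{*N'}$ is $(3K^2N^{-1/8},10w)$-absorbing.
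\end{lem}

\begin{proof}
Put $p=1/K$, and let $1\le L\le N$.

\emph{Step 1: a background without references.} Let $z\in\cZ_{11w}$. By \eqref{eq:minor} we have
$\tau_0=p\tau_z+(1-p)\tau'$ for some state $\tau'$. Let $X$ be a binomial random variable with
parameters $L$ and $p$. Expanding both products gives
\[
(\tau_z-\tau_0)*\tau_0^{*(L-1)}=\mathbb E\Big[\Big(\frac X{pL}-1\Big)\tau_z^{*X}*(\tau')^{*(L-X)}\Big].
\]
The trace norm of this operator is at most $\mathbb E|X/(pL)-1|\le(K/L)^{1/2}$. For $y\in\cZ_{10w}$ we
write $\omega_y-\bar\omega_0=V+W+(\tau_y-\tau_0)\otimes\sigma$. Lemma \ref{lem:expand} and \eqref{eq:eta}
then give
\begin{equation}\label{eq:step1}
\big\|(\omega_y-\bar\omega_0)*\tau_0^{*(L-1)}\big\|_1\le(K+1)(K/L)^{1/2}+\eta\le3K^2L^{-1/2}.
\end{equation}

\emph{Step 2: the total leakage is sublinear.} Fix $z\in\cZ_{10w}$. We attach a classical flag $F$ to a
block by setting
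\[
\xi=p\,\omega_z\otimes|1\ra\la1|_F+(\omega_0-p\,\omega_z)\otimes|0\ra\la0|_F .
\]
This is a state by \eqref{eq:minor}, and tracing out $F$ gives $\omega_0$. Its marginal on $T=R^kF$ is
the product of $\sigma$ with the law of $F$. The flag is only a device for the proof. By
\eqref{eq:step1} with $y=z$ and with $y=0$,
\[
\big\|(\xi-\tau_0\otimes\xi_T)*\tau_0^{*(L-1)}\big\|_1\le(1+2p)\,3K^2L^{-1/2}\le9K^2L^{-1/2}.
\]
So \eqref{eq:AFW} bounds the function $f$ of Lemma \ref{lem:chain} by
\[
f(L)\le\sqrt{18}\,KL^{-1/4}(k\log|R|+2)\le K^2L^{-1/4}.
\]
The last inequality holds for large $n$ because $K$ is exponential in $k$.

Consider the state $\xi^{*(N'+1)}$. Write $E$ for its blocks, $\mathbf F=F_0\cdots F_{N'}$ for its flags
and $\mathbf R$ for all its reference systems other than the flags. Lemma \ref{lem:chain} gives
\[
I(\mathbf F\mathbf R:E)\le\tfrac43K^2(N'+1)^{3/4}.
\]

\emph{Step 3: a single flag is hidden, even given all the references.} The flags are independent of
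each other and of $\mathbf R$. Hence \eqref{eq:super} yields
\[
\sum_{i=0}^{N'}I(F_i:E\mathbf R)\le I(\mathbf F:E\mathbf R)=I(\mathbf F:E\,|\,\mathbf R)
\le I(\mathbf F\mathbf R:E).
\]
The terms on the left are equal by symmetry. So $I(F_0:E\mathbf R)\le\frac43K^2(N'+1)^{-1/4}$.

Now trace out the reference of block $0$ and the flags $F_1,\dots,F_{N'}$. The remaining state of $E$
and the other references is $\tau_0*P$. Conditioned on the event $F_0=1$, which has probability $p$,
it is $\tau_z*P$. The first bound in \eqref{eq:AFW} gives
\[
p\,\|(\tau_z-\tau_0)*P\|_1\le2K(N'+1)^{-1/8}\le3KN^{-1/8}.\qedhere
\]
\end{proof}

\subsection{The decoupling theorem}

We can now put the pieces together.

\begin{thm}\label{thm:main}
For all dimensions $d_1,\dots,d_m$ there are constants $C,c>0$ with the following property. Let
$\omega$ be a state on $A_1\cdots A_mR$, where $|A_j|=d_j$ and $R$ is arbitrary. Put $A=A_1\cdots A_m$
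and suppose that $\|\omega-\omega_A\otimes\omega_R\|_1\le\delta$. Then there are channels
$\Phi_j^{(n)}$ on $A_j^n$ such that
\[
\limsup_{n\to\infty}\frac1n\log\kappa(\Phi_j^{(n)})\le C\delta^c\qquad(1\le j\le m),
\]
and such that $\Omega=(\Phi_1^{(n)}\otimes\cdots\otimes\Phi_m^{(n)}\otimes\id)(\omega^{\otimes n})$ satisfies
\[
\lim_{n\to\infty}\big\|\Omega-\Omega_{A^n}\otimes\omega_R^{\otimes n}\big\|_1=0 .
\]
\end{thm}

\begin{proof}
If $\delta=0$ we use the identity channels. If $\delta>100^{-c_2}$ we replace every site by a fixed
pure product state, which has rate $\log d_j$, and we take $C$ large enough. Otherwise put
$\eps=\delta^{1/c_2}$, so that \eqref{eq:delta} holds, and consider the shuffling channels $\Psi_j$.

\emph{Decoupling.} By \eqref{eq:factor}, it suffices to treat the state obtained by applying the
patterns and then $\Sh$. This state is $Q_0*Q_1*\cdots*Q_9$, where $Q_s$ is the symmetrized state of
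group $s$ with its references, averaged over its random numbers. Let $\bar Q_s$ be the same state
with every $\omega_y$ replaced by $\bar\omega_y$. We replace $Q_s$ by $\bar Q_s$ in the order
$s=9,8,\dots,0$.

To estimate the error at step $s$, we condition on the random numbers of group $s$. The other
groups are independent of them. Group $s$ then splits into runs of blocks with a constant pattern
from $\cZ_{sw}$. Each run has at most $M_s$ blocks, and by \eqref{eq:K} there are at most $K$ runs. We
apply Lemma \ref{lem:hybrid} to one run at a time, with absorbing states $P_1,P_2$ chosen as follows.

For $s=9$ we take the two parts of group $0$, which have not been changed yet. By Lemma
\ref{lem:pool} they are $(3K^2N^{-1/8},10w)$-absorbing. Since $0.134<(4/5)^9<0.135$, we have
$M_9\le2N^{0.135}$. Using \eqref{eq:eta}, the error is at most
\[
4K\Big(2N^{0.135}(3K^3N^{-1/8})^{4/3}+(3K^3N^{-1/8})^{2/3}+N^{-1}\Big)\le52K^5N^{-1/100}.
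\]

For $s\le8$ we take the two masks of group $s+1$, which were decoupled in the previous step. By
Lemma \ref{lem:mask} they are $(K/M_{s+1},(s+1)w)$-absorbing. We have $M_s\le2M_{s+1}^{5/4}$ and
$M_{s+1}\ge N^{0.134}$. So the error is at most
\[
4K\Big(2K^{8/3}M_{s+1}^{-1/12}+K^{4/3}M_{s+1}^{-2/3}+N^{-1}\Big)\le16K^4N^{-1/100}.
\]

By \eqref{eq:N}, the ten errors add up to at most $200K^5N^{-1/100}\le200/K$, which tends to $0$. The
final state $\bar Q_0*\cdots*\bar Q_9$ is a product between the blocks and the references. It has the
same two marginals as the initial state. This proves the decoupling statement for the $\Psi_j$.

\emph{Rate.} The channel $\Psi_j$ is a random mixture of channels of the following form: replace some
of the $n$ sites by states $\gamma_{j,i}$, and then permute the $N$ blocks. All but $o(n)$ of the sites
belong to group $0$, and these are replaced independently with probability $\eps$. So with
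probability tending to $1$, at most $2\eps n$ sites are replaced. Let $\Phi_j^{(n)}$ be the mixture
conditioned on this event. It differs from $\Psi_j$ by $o(1)$ in diamond norm, so the decoupling
statement still holds.

Each $\Lambda_{j,i}$ with $i\ge1$ has $d_j$ Kraus operators, and there are $d_j^2$ values of $i$. Therefore
\[
\kappa(\Phi_j^{(n)})\le N!\sum_{t\le2\eps n}\binom nt d_j^{3t}.
\]
Since $n\ge kN$ and $N\le K^{601}$, we obtain
\[
\frac1n\log\kappa(\Phi_j^{(n)})\le601c_1\eps\log\frac1\eps+h(2\eps)+6\eps\log d_j .
\]
The right side is at most $C\sqrt\eps$ for a constant $C$ depending only on the dimensions. The theorem
follows with $c=1/(2c_2)$.
\end{proof}

\section{Distributed compression and mutual independence}\label{sec:appl}

We first apply Theorem \ref{thm:main} to the purification of a nearly pure source.

\begin{thm}\label{thm:compression}
For all dimensions $d_1,\dots,d_m$ there are constants $C',c'>0$ with the following property. If a
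state $\rho$ on $A_1\cdots A_m$ has an eigenvalue at least $1-\delta$, then the rates
\[
r_1=\cdots=r_m=C'\delta^{c'}
\]
are achievable. For two senders we have moreover
\begin{equation}\label{eq:Ind}
\tfrac12I(A:B)_\rho-2C'\delta^{c'}\le\Ind(\rho)\le\tfrac12I(A:B)_\rho .
\end{equation}
\end{thm}

\begin{proof}
A purification $\psi$ has squared overlap at least $1-\delta$ with a pure state which is a product
between $A_1\cdots A_m$ and $R$. So $\psi$ is within $2\sqrt\delta$ of that state, and the same holds for
the corresponding marginals. Hence $\|\psi-\rho\otimes\psi_R\|_1\le6\sqrt\delta$. We apply Theorem
\ref{thm:main} to $\omega=\psi$. Proposition \ref{prop:uhlmann} gives the first claim. The lower bound
in \eqref{eq:Ind} follows from \eqref{eq:MIloss}, and the upper bound from data processing.
\end{proof}

For comparison, as $\rho$ tends to a pure state $\varphi$, the random coding rate \eqref{eq:J} tends to
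the entanglement entropy $H(A)_\varphi$. This can be as large as $\log\min(|A|,|B|)$.

Conjecture 4 of \cite{HOW09} asserts that $\Ind(\rho)>0$ only if there are operators $X$ on $A$ and $Y$
on $B$, not proportional to the identity, such that
\begin{equation}\label{eq:conj}
\la v|X\otimes Y|v\ra=\Tr\rho(X\otimes Y)\quad\text{for all unit vectors $v$ in the support of }\rho .
\end{equation}

\begin{cor}\label{cor:conj}
Mutual independence is continuous at every pure state $\varphi$, where it equals $H(A)_\varphi$. In
particular it is positive on a neighbourhood of every entangled pure state, and Conjecture 4 of
\cite{HOW09} is false.
\end{cor}

\begin{proof}
The first two statements follow from \eqref{eq:Ind}. The neighbourhood contains states of full rank.
For such a state, \eqref{eq:conj} forces $X\otimes Y$ to be a multiple of the identity. Then $X$ or $Y$ is
a multiple of the identity as well.
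\end{proof}

\begin{rem}
Let $\Phi^\pm$ be two orthogonal Bell states. It was expected in \cite{HOW09} that the mixture
$(1-t)\Phi^++t\Phi^-$ has $\Ind\le\frac12$ for all $0<t<1$. By Corollary \ref{cor:conj}, its mutual
independence tends to $1$ as $t\to0$.
\end{rem}

The same argument shows that exact mutual independence is always stable under noise. This applies
for instance to the private states considered in \cite{HOW09}.

\begin{cor}
Suppose that local channels $A^\ell\to\alpha$ and $B^\ell\to\beta$ map $\rho_0^{\otimes\ell}$ to a state
$\omega^0_{\alpha\beta}$ which is exactly product with the purifying system. Then
\[
\liminf_{\rho\to\rho_0}\Ind(\rho)\ge\frac1{2\ell}I(\alpha:\beta)_{\omega^0}.
\]
\end{cor}

\begin{proof}
Purify $\rho$ by the vectorization of $\rho^{1/2}$, which depends continuously on $\rho$. Applying the
given channels to $\ell$ copies yields a state $\omega_{\alpha\beta R^\ell}$. Its distance $\delta$ from the
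product of its marginals on $\alpha\beta$ and $R^\ell$ tends to $0$ as $\rho\to\rho_0$. Theorem
\ref{thm:main} and \eqref{eq:MIloss} give
$\ell\,\Ind(\rho)\ge\frac12I(\alpha:\beta)_\omega-2C\delta^c$, where $C$ and $c$ do not depend on $\rho$.
\end{proof}

\section{Mutual independence with sublinear leakage}\label{sec:weak}

The masks were needed only to make the error small in trace norm. Let $\Isl(\rho)$ be defined like
$\Ind(\rho)$, but with the weaker requirement $I(\alpha\beta:R^n)=o(n)$ and with no restriction on the
output dimensions. By \eqref{eq:AFW} we have $\Ind\le\Isl$. For this quantity shuffling alone is enough,
and it gives a formula for every state.

\begin{thm}\label{thm:weak}
For every state $\rho_{AB}$,
\begin{equation}\label{eq:formula}
\Isl(\rho)=\sup\frac1{2\ell}\big(I(\alpha:\beta)-I(\alpha\beta:R^\ell)\big),
\end{equation}
where the supremum is over $\ell\ge1$ and over channels $A^\ell\to\alpha$ and $B^\ell\to\beta$. In
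particular $\Isl(\rho)\ge\frac12I(A:B)-H(AB)$.
\end{thm}

\begin{proof}
The inequality $\le$ is immediate from the definition. For the converse, fix $\ell$ and two channels.
Let $\omega_{\alpha\beta R^\ell}$ be their output, and put $\lambda=I(\alpha\beta:R^\ell)$. Fix $t>0$. We take
$N=\lceil2^{k(\lambda+t)}\rceil$ blocks in the state $\xi=\omega^{\otimes k}$, and apply
$\Sh^{(1)}\otimes\Sh^{(2)}$.

The two local marginals do not change. The joint marginal of the two parties is invariant under
$\Sh$ before the shuffle. After the shuffle it is therefore a mixture of $N!$ unitary conjugates of the
original one. So the mutual information between the parties is at least
\begin{equation}\label{eq:weakMI}
NkI(\alpha:\beta)_\omega-\log N!\ge Nk\big(I(\alpha:\beta)_\omega-\lambda-t-o(1)\big)\qquad(k\to\infty).
\end{equation}

By \eqref{eq:factor} and Lemma \ref{lem:chain}, the leakage to the references is at most
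$\sum_{L\le N}f(L)$. We estimate $f$ as in the proof of the convex split lemma \cite{ADJ17}. Let $\tau$
be the marginal of $\xi$ on the block, and let $\bar\xi=\tau\otimes\xi_T$, where $T=R^{\ell k}$. The state
$\Xi=\xi*\tau^{*(L-1)}$ is the average of the $L$ states $\Xi_i$ in which $T$ is correlated with block $i$.
Hence, by symmetry and data processing,
\[
f(L)=D(\xi\|\bar\xi)-D(\Xi_1\|\Xi)\le k\lambda-D\Big(\xi\,\Big\|\,\tfrac1L\xi+\big(1-\tfrac1L\big)\bar\xi\Big).
\]
In particular $f(L)\le k\lambda$.

By the direct part of the quantum Stein lemma \cite{HP91}, there are tests $0\le\Pi\le1$ with
$\Tr\xi\Pi\to1$ and $\Tr\bar\xi\Pi\le2^{-k(\lambda-t)}$. If $L\ge2^{k\lambda}$, the second argument of the last
relative entropy passes this test with probability at most $2\cdot2^{-k(\lambda-t)}$. Data processing then
gives $f(L)\le kt+o(k)$, uniformly in such $L$. The values $L<2^{k\lambda}$ form a fraction at most $2^{-kt}$
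of all values. So the leakage is at most $Nk(t+o(1))$.

For each $t$ we have found a protocol of fixed length whose leakage is at most $2t$ per copy of $\omega$.
By \eqref{eq:weakMI}, its mutual information is at least $I(\alpha:\beta)_\omega-\lambda-2t$ per copy of
$\omega$. Both quantities are additive when the protocol is repeated. Letting $t\to0$ slowly with the
total number of copies proves \eqref{eq:formula}. For the last statement take $\ell=1$ and the
identity channels, and use $I(AB:R)=2H(AB)$.
\end{proof}

\begin{rem}
For an isotropic state of two qubits, the last bound equals $1-\frac32H(AB)$. It is positive whenever
the fidelity with the Bell state is at least $0.9$. We do not know whether $\Ind=\Isl$ in general. By
\cite[Theorem 7]{HOW09}, this equality would turn \eqref{eq:formula} into a formula for the optimal
entanglement-assisted sum rate of every source.
\end{rem}

\section{The logarithmic negativity is not locked over product states}\label{sec:neg}

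The logarithmic negativity of a bipartite state is $E_N(\rho)=\log\|\rho^\Gamma\|_1$, where $\Gamma$ is
the partial transpose. In general it can drop by an arbitrary amount when one qubit is discarded
\cite{HHHO05}. Conjecture 5 of \cite{HOW09} states that this cannot happen if the remaining state is a
product. We confirm it.

\begin{thm}\label{thm:neg}
Let $\rho_{XAB}$ be a state with $\rho_{AB}=\rho_A\otimes\rho_B$. Then across the cut $XA:B$,
\[
E_N(\rho_{XAB})\le\log|X| .
\]
\end{thm}

\begin{proof}
We restrict $A$ and $B$ to the supports of their marginals, and transpose $B$ in an eigenbasis of
$\rho_B$. Put $s=1_X\otimes\rho_A\otimes\rho_B$ and $M=s^{-1/2}\rho_{XAB}\,s^{-1/2}$. Then $M\ge0$ and
$\Tr_XM=1_{AB}$. Averaging $M$ over conjugation by the $|X|^2$ Weyl operators on $X$ gives $1/|X|$. One of
these operators is the identity, so $M\le|X|\cdot1$.

Since $s$ is a product across the cut and $\rho_B$ is diagonal, we have
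$(s^tMs^t)^\Gamma=s^tM^\Gamma s^t$ for every real $t$. The partial transpose preserves the
Hilbert--Schmidt norm. H\"older's inequality therefore gives
\[
\|\rho_{XAB}^\Gamma\|_1\le\|s^{1/4}\|_4^2\,\|s^{1/4}M^\Gamma s^{1/4}\|_2
=(\Tr s)^{1/2}\,\|s^{1/4}Ms^{1/4}\|_2 .
\]
Finally, $\Tr s=|X|$ and $\|s^{1/4}Ms^{1/4}\|_2^2=\Tr(\rho_{XAB}M)\le|X|$.
\end{proof}

\begin{rem}
The bound is attained when $A$ is trivial and $X$ is maximally entangled with a system $B$ of the same
dimension. Horodecki, Oppenheim and Winter showed that their Conjecture 5 implies that $\Ind$ is at
most the regularized relative entropy of entanglement, see \cite[Proposition 6]{HOW09} and the
discussion following it. Theorem \ref{thm:neg} makes that bound unconditional.
\end{rem}

\begin{thebibliography}{ADHW09}

\bibitem[ADHW06]{ADHW06}
C.~Ahn, A.~Doherty, P.~Hayden and A.~Winter,
\emph{On the distributed compression of quantum information},
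IEEE Trans. Inform. Theory \textbf{52} (2006), 4349--4357.

\bibitem[ADHW09]{ADHW09}
A.~Abeyesinghe, I.~Devetak, P.~Hayden and A.~Winter,
\emph{The mother of all protocols: restructuring quantum information's family tree},
Proc. R. Soc. A \textbf{465} (2009), 2537--2563.

\bibitem[ADJ17]{ADJ17}
A.~Anshu, V.~K. Devabathini and R.~Jain,
\emph{Quantum communication using coherent rejection sampling},
Phys. Rev. Lett. \textbf{119} (2017), 120506.

\bibitem[AHS08]{AHS08}
D.~Avis, P.~Hayden and I.~Savov,
\emph{Distributed compression and multiparty squashed entanglement},
J. Phys. A \textbf{41} (2008), 115301.

\bibitem[BBGN19]{BBGN19}
B.~Balle, J.~Bell, A.~Gasc\'on and K.~Nissim,
\emph{The privacy blanket of the shuffle model}, Proc. CRYPTO 2019.

\bibitem[CMK18]{CMK18}
D.~Cullina, P.~Mittal and N.~Kiyavash,
\emph{Fundamental limits of database alignment}, Proc. IEEE ISIT 2018.

\bibitem[FMT21]{FMT21}
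V.~Feldman, A.~McMillan and K.~Talwar,
\emph{Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by
shuffling}, Proc. IEEE FOCS 2021.

\bibitem[GK73]{GK73}
P.~G\'acs and J.~K\"orner,
\emph{Common information is far less than mutual information},
Problems Control Inform. Theory \textbf{2} (1973), 149--162.

\bibitem[HHHO05]{HHHO05}
K.~Horodecki, M.~Horodecki, P.~Horodecki and J.~Oppenheim,
\emph{Locking entanglement with a single qubit},
Phys. Rev. Lett. \textbf{94} (2005), 200501.

\bibitem[HOW09]{HOW09}
M.~Horodecki, J.~Oppenheim and A.~Winter,
\emph{Quantum mutual independence}, arXiv:0902.0912 (2009).

\bibitem[HP91]{HP91}
F.~Hiai and D.~Petz,
\emph{The proper formula for relative entropy and its asymptotics in quantum probability},
Comm. Math. Phys. \textbf{143} (1991), 99--114.

\bibitem[IKOS06]{IKOS06}
Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky and A.~Sahai,
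\emph{Cryptography from anonymity}, Proc. IEEE FOCS 2006.

\bibitem[LTW13]{LTW13}
D.~Leung, B.~Toner and J.~Watrous,
\emph{Coherent state exchange in multi-prover quantum interactive proof systems},
Chicago J. Theoret. Comput. Sci. (2013), Article 11.

\bibitem[SW73]{SW73}
D.~Slepian and J.~K. Wolf,
\emph{Noiseless coding of correlated information sources},
IEEE Trans. Inform. Theory \textbf{19} (1973), 471--480.

\bibitem[Wil17]{Wi17}
M.~M. Wilde, \emph{Quantum Information Theory}, second edition, Cambridge University Press, 2017.

\bibitem[Win16]{Wi16}
A.~Winter,
\emph{Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy
distance and energy constraints}, Comm. Math. Phys. \textbf{347} (2016), 291--313.

\bibitem[Wit75]{Wi75}
H.~S. Witsenhausen,
\emph{On sequences of pairs of dependent random variables},
SIAM J. Appl. Math. \textbf{28} (1975), 100--113.

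\end{thebibliography}

\end{document}
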